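\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Plane graphs without 4- and 5-cycles and with few triangles outside 6- and 7-cycles are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Kang, Schubert and Wang proved that a plane graph without 4- and 5-cycles is 3-colorable if no 7-cycle is adjacent to a triangle outside it. We show that every 7-cycle may be adjacent to two such triangles, provided that every 6-cycle is adjacent to at most one. The proof rests on a strengthening of the Kostochka--Yancey bound for 4-critical graphs. We also prove that (1) planar graphs without 4-, 5-, 9-cycles are 3-colorable, (2) planar graphs without 4-, 7-, 8-cycles are 3-colorable, and (3) forbidding only 4- and 8-cycles, or only 4- and 9-cycles, does not suffice.
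\end{abstract}

\section{Introduction}
Steinberg asked in 1976 whether excluding 4- and 5-cycles makes a planar graph 3-colorable. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} showed that it does not. Erd\H{o}s (see \cite{Steinberg}) asked for the least $k$ such that excluding all lengths from 4 to $k$ suffices. The first bound, $k\leq 11$, is due to Abbott and Zhou \cite{AZ}, and the best one, $k\leq 7$, to Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS}. Borodin, Glebov and Raspaud \cite{BGR} later showed that only those cycles of length 4 to 7 that are adjacent to triangles have to be excluded.

Two related questions are recorded in \cite{JKSW}.

\begin{problem}\label{pA}
Determine the set $\mathcal A$ of all $i\in\{5,\dots,9\}$ such that planar graphs without 4- and $i$-cycles are 3-colorable.
\end{problem}

\begin{problem}\label{pB}
Determine the set $\mathcal B$ of all pairs $(i,j)$, $5\leq i<j\leq 9$, such that planar graphs without 4-, $i$- and $j$-cycles are 3-colorable.
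\end{problem}

By \cite{CHKLS}, $5\notin\mathcal A$. Six pairs are known to be in $\mathcal B$, namely $(5,7)$ \cite{BGMR,Xu}, $(6,7)$ \cite{BGR}, $(6,8)$ \cite{WC}, $(6,9)$ \cite{KJW}, $(7,9)$ \cite{Lu} and $(5,8)$. Jin, Kang, Schubert and Wang derived the last one from the following theorem, in which a cycle is \emph{ext-triangular} if it shares an edge with a triangle lying outside it.

\begin{theorem}[\cite{JKSW}]\label{old}
A plane graph is 3-colorable if it has no 4-cycle, no 5-cycle and no ext-triangular 7-cycle.
\end{theorem}

The results for $(7,9)$ and $(6,8)$ have since been extended to DP-coloring \cite{KJZ,JKZ}. To our knowledge, the pairs $(5,6)$, $(5,9)$, $(7,8)$, $(8,9)$ have stayed undecided, and so has the membership of $6,7,8,9$ in $\mathcal A$.

In this paper we strengthen Theorem \ref{old}, and we show that $(5,9),(7,8)\in\mathcal B$ and $8,9\notin\mathcal A$. We do not settle the pair $(5,6)$, which is the question of Erd\H{o}s. The pair $(8,9)$ and the membership of 6 and 7 in $\mathcal A$ also remain open.

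\subsection{Notations and formulation of the main theorems}
Graphs are finite and simple unless stated otherwise, and a \emph{coloring} is a proper 3-coloring. Two cycles or faces are \emph{adjacent} if they share an edge. An \emph{exterior triangle} of a cycle $C$ in a plane graph is a triangle adjacent to $C$ with no edge in the interior of $C$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a plane graph without 4- and 5-cycles. If every 6-cycle has at most one exterior triangle and every 7-cycle has at most two, then $G$ is 3-colorable.
\end{theorem}

This contains Theorem \ref{old}. Indeed, if a 6-cycle has two exterior triangles, then one of them does not enclose it, and rerouting the cycle through that triangle gives an ext-triangular 7-cycle. For the question of Erd\H{o}s we obtain the next statement.

\begin{corollary}
A planar graph without 4-, 5- and 6-cycles is 3-colorable if none of its 7-cycles is adjacent to three triangles.
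\end{corollary}

Our results on Problems \ref{pA} and \ref{pB} are as follows.

\begin{theorem}\label{pairs}
Planar graphs without 4-, 7- and 8-cycles are 3-colorable, and so are planar graphs without 4-, 5- and 9-cycles.
\end{theorem}

\begin{theorem}\label{examples}
For $i\in\{8,9\}$ there is a plane graph without 4- and $i$-cycles that is not 3-colorable. For $i=8$ it can be chosen so that every 6-cycle has at most one exterior triangle and no 7-cycle has any.
\end{theorem}

Thus the exclusion of 5-cycles cannot be dropped from Theorem \ref{old} or Theorem \ref{main}.

A graph is \emph{4-critical} if it has no coloring but all its proper subgraphs have one. Put $\rho(G)=5|V(G)|-3|E(G)|$. Kostochka and Yancey \cite{KY} proved that $\rho(G)\leq 2$ for every 4-critical graph $G$. We derive Theorem \ref{main} from an extension of this bound, which does not need planarity.

\begin{theorem}\label{density}
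Let $G$ be a 4-critical graph and let $\mathcal T$ be a nonempty set of edge-disjoint triangles of $G$. If deleting the edges of these triangles leaves $\kappa$ components (isolated vertices included), then $\rho(G)+\kappa-|\mathcal T|\leq 2$.
\end{theorem}

The proof of Theorem \ref{density} follows the scheme of \cite{KY} with a different potential. The idea of combining such a bound with a count of triangular faces is due to Hamaker and Vatter \cite{HV}, who used it to reprove $k\leq 8$ in the question of Erd\H{o}s.

We write $d(v)$ for the degree of a vertex and $d(f)$ for the size of a face. A \emph{$k$-vertex} has degree $k$, and a \emph{$k$-face} ($k^+$-face) has size $k$ (at least $k$). A cycle or face is written $[v_1\ldots v_k]$. An edge is \emph{triangular} if it lies in a triangle, and \emph{free} otherwise. The edges of the dual $G^*$ are identified with those of $G$.

\begin{lemma}\label{basic}
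Let $G$ be a 4-critical plane graph without 4-cycles.
\begin{enumerate}[(1)]
\item Every face is bounded by an induced cycle, every triangle is a face, no two triangles are adjacent, and $G^*$ is simple.
\item No even cycle consists of 3-vertices.
\item The third vertices of the triangles adjacent to a face $f$ are not on $f$, and they are distinct if $d(f)\leq 7$.
\end{enumerate}
\end{lemma}

\begin{proof}
A 4-critical graph is 3-edge-connected and has no separating clique \cite{Dirac}, which gives (1). By Gallai's theorem \cite{Gallai}, every block of the subgraph induced by the 3-vertices is a clique or an odd cycle, which gives (2). The first part of (3) follows from (1). If $d(f)\leq 7$, a common third vertex would lie on a 4-cycle.
\end{proof}

We also use the following standard observation.
\begin{enumerate}[$(*)$]
\item Let $[xuv]$ be a triangle with $d(u)=d(v)=3$, and let $u',v'$ be the other neighbors of $u,v$. A coloring of $x,u',v'$ in which $u'$ and $v'$ differ extends to $u$ and $v$.
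\end{enumerate}

\section{The proof of Theorem \ref{density}}
A \emph{system} consists of a finite nonempty vertex set and a family of \emph{members}, each of which is an \emph{edge} (two vertices) or a \emph{triple} (three vertices). Members may be repeated. A coloring of a system uses three colors and gives distinct colors to the vertices of each member. A system is \emph{critical} if it has no coloring but every proper subsystem has one. In the degree of a vertex, edges count once and triples twice. The \emph{components} of a system are those of the graph formed by its vertices and edges; triples are ignored here.

A system with $n$ vertices, $e$ edges, $t$ triples and $\kappa$ components has \emph{potential}
\[ \Phi=5n-3e-10t+\kappa+\min\{t,1\}. \]
A vertex set stands for the subsystem of all members contained in it. Adding an edge lowers $\Phi$ by 4 if it joins two components, and by 3 otherwise. Adding a triple lowers $\Phi$ by at least 9. The graphs $K_1,K_2,K_3$ have potentials $6,8,7$, and a single triple has potential 9.

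We prove that \emph{every critical system has potential at most 3}. Theorem \ref{density} follows by taking the triangles of $\mathcal T$ as triples and the other edges of $G$ as edges.

Let $H$ be a critical system with $\Phi(H)\geq 4$ whose vertex set $V$ is as small as possible. Then every uncolorable system on fewer vertices has a critical subsystem of potential at most 3. Since $H$ is critical, no member is repeated or contained in another, and $H$ is not the union of two proper subsystems with at most one common vertex.

\subsection{Structural properties of the minimal counterexample $H$}

\begin{lemma}\label{deg}
$|V|\geq 5$, and every vertex has degree at least 3.
\end{lemma}

\begin{proof}
Clearly $|V|\geq 4$. If $|V|=4$, then every pair of vertices lies in a member. So $\Phi(H)=3$ if $t\leq 1$, and $\Phi(H)\leq 1$ if $t\geq 2$.

In a critical system, a vertex in no triple lies in at least three edges. Suppose that the only member containing $v$ is a triple $\{v,a,b\}$. Deleting $v$ and adding the edge $ab$ gives a critical system $H'$. We have $\Phi(H)=\Phi(H')-1+\alpha+\beta$, where $\alpha,\beta\in\{0,1\}$ indicate that $H'$ has no triple and that $ab$ is a bridge of its component, respectively. A 4-critical graph has no bridge, so $\alpha+\beta\leq 1$ and $\Phi(H)\leq 3$.
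\end{proof}

\begin{lemma}\label{gap}
If $R\subsetneq V$, $|R|\geq 2$ and $R$ is not the graph $K_3$, then $\Phi(R)\geq 8$.
\end{lemma}

\begin{proof}
This is immediate for $|R|\leq 3$. Choose a counterexample $R$ with $\Phi(R)$ minimum, and then with $|R|$ minimum. The only superset of $R$ that can have smaller potential is $V$.

Suppose that a triple has exactly one vertex $z$ outside $R$. Then $\Phi(R\cup\{z\})\leq\Phi(R)-3$, so $R\cup\{z\}=V$. By Lemma \ref{deg}, $z$ lies in a further member, whence $\Phi(H)\leq 1$. So each member not contained in $R$ has at most one vertex in $R$. Call such vertices of $R$ \emph{boundary vertices}. There are at least two of them.

Let $\phi$ be any coloring of $R$. Replace $R$ by a graph $K_3$ on $X=\{x_1,x_2,x_3\}$, and substitute $x_{\phi(v)}$ for each boundary vertex $v$ in the remaining members. The new system is smaller than $H$ and uncolorable. Let $S$ be the vertex set of a critical subsystem, so that $\Phi(S)\leq 3$ in the new system. The sets $Y=S\cap X$ and $S\setminus X$ are nonempty. Put $R'=R\cup(S\setminus X)$.

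Consider the subsystem of $H$ on $R'$ formed by the members inside $R$ and those whose images lie inside $S$. Since $Y$ is connected, its potential is
\[ \Phi(R)+\Phi(S)-\Phi(Y)-\alpha-\beta . \]
Here $\alpha\in\{0,1\}$ indicates that both $R$ and $S$ contain triples, and $\beta\geq 0$ is the number of components of $R$ minus the number of components of the subsystem that meet $R$. As $\Phi(Y)\geq 6$, we get $\Phi(R')\leq\Phi(R)-3\leq 4$. Hence $R'=V$ and equality holds throughout: $\Phi(R)=7$, $|Y|=1$, $\alpha=\beta=0$, and the subsystem is all of $H$. In particular, all boundary vertices have the same color under $\phi$.

This holds for every $\phi$. So adding an edge between any two boundary vertices $u,v$ makes $R$ uncolorable, and some $U\subseteq R$ containing $u,v$ then has potential at most 3. By the choice of $R$, this forces $U=R$, with $u$ and $v$ in different components of $R$. Each component has potential at least 6, so $\Phi(R)=7$ implies that $R$ contains a triple. Since $\alpha=0$, all members not contained in $R$ are edges. A component of $V\setminus R$ therefore has edges to two boundary vertices. This gives $\beta\geq 1$, a contradiction.
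\end{proof}

\begin{lemma}\label{triple}
Every triple contains at most one 3-vertex.
\end{lemma}

\begin{proof}
Let $\{x,u,v\}$ be a triple with $d(u)=d(v)=3$, and let $uu',vv'$ be the edges at $u,v$. If $u'=v'$, then $\Phi(\{x,u,v,u'\})\leq 7$, contrary to Lemma \ref{gap}. So delete $u,v$ and add the edge $u'v'$. By $(*)$ the result is uncolorable. The vertex set of a critical subsystem has at least four vertices and has potential at most $3+4$ in $H$, again contrary to Lemma \ref{gap}.
\end{proof}

Call a vertex \emph{plain} if it lies in no triple.

\begin{lemma}\label{plain}
A plain 3-vertex has at most one neighbor of degree 3.
\end{lemma}

\begin{proof}
Let $v$ be a plain 3-vertex with neighbors $a,b,c$, where $d(c)=3$. We first show that some member contains both $a$ and $b$. Otherwise, delete $v$ and identify $a$ with $b$. The result is uncolorable, and it has a critical subsystem $W$ that contains the new vertex and has $\Phi(W)\leq 3$. Undo the identification in $W$, and add $v$ with the edges $va,vb$. This gives a subsystem $W'$ of $H$ with $\Phi(W')=\Phi(W)+4\leq 7$. By Lemma \ref{gap}, $W'$ contains all vertices, so $c$ is a vertex of $W$. Its degree in $W$ is at most 2, so $c$ is not plain. Hence $vc$ is the only edge of $H$ at $c$, and it joins two components of $W'$. Thus $\Phi(H)\leq 3$, a contradiction.

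Now suppose that $d(b)=d(c)=3$. There are members $M\supseteq\{a,b\}$ and $M'\supseteq\{a,c\}$, and $M\neq M'$ by Lemma \ref{triple}. Consider the subsystem formed by $va,vb,vc,M,M'$. If $M$ and $M'$ are triples with the same third vertex, its potential is $-1$, which is impossible. Otherwise its potential is 5 or 6, so it contains all vertices. Since $|V|\geq 5$, one of $M,M'$ is a triple. Its third vertex lies in a further member by Lemma \ref{deg}, and so $\Phi(H)\leq 3$.
\end{proof}

\subsection{Discharging in $H$}
Give a vertex that lies in $i$ edges and $j$ triples the charge $5-\frac32 i-3j$, except that the charge is $-\frac12$ instead of $\frac12$ when $i=j=1$. By Lemma \ref{triple} there are at most $t$ exceptions, so the total charge is at least $5n-3e-10t$. Each plain 3-vertex sends $\frac14$ to each of two neighbors of degree at least 4, which exist by Lemma \ref{plain}.

Afterwards, a plain vertex has charge at most 0, a vertex in one triple has at most $-\frac12$, and a vertex in several triples has at most $-1$. If $t=0$, then $\kappa=1$ and $\Phi(H)\leq 1$. Let $t\geq 1$. Every component contains a vertex of some triple. It cannot happen that there is only one such vertex $w$ in the component and that $w$ lies in only one triple, for then $H$ would be the union of two proper subsystems meeting in $w$. So every component has charge at most $-1$, and again $\Phi(H)\leq 1$. This contradiction proves Theorem \ref{density}. \qed

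\section{The proof of Theorem \ref{main}}
The hypotheses pass to subgraphs, so suppose that $G$ is a 4-critical plane graph satisfying them. A bounded face of size 6 or 7 is \emph{small}. All other non-triangular faces are \emph{big}. By hypothesis, a small face has at least five free edges. Its \emph{excess} is the number of its free edges minus 5.

A triangle has \emph{type} $i$ if it is adjacent to exactly $i$ small faces. A triangle of type 1 is an \emph{ear}. A triangle of type 2 is a \emph{wedge}, and its \emph{tip} is the vertex common to its two edges on small faces. A small face adjacent to two ears is \emph{double}.

\subsection{Counting faces}
Let $F$ be the number of big faces, $t_i$ the number of triangles of type $i$, $q$ the number of double faces, and $s$ the sum of all excesses.

\begin{lemma}\label{count}
$2F-t_0-t_1+t_3+s+q<0$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of the triangles of type 0 and the ears of double faces, so that $|\mathcal T|=t_0+2q$. Suppose that $\mathcal T\neq\emptyset$, and delete its $3|\mathcal T|$ edges. Only big faces, double faces and members of $\mathcal T$ are affected, so the number of faces drops by at most $F+q+|\mathcal T|-1$. By Euler's formula, at least $2+2|\mathcal T|-F-q$ components remain. Theorem \ref{density} now implies
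\[ \rho(G)+t_0+q-F\leq 2 . \]
For $\mathcal T=\emptyset$ this inequality holds by \cite{KY}.

Euler's formula also gives $\rho(G)-10=\sum_f(d(f)-5)$. The big faces contribute at least $3F-2$ to this sum, since only the unbounded one can have size 6 or 7. The small faces contribute $s+t_1+2t_2+3t_3$, and each triangle contributes $-2$. Hence $2F-t_0-t_1+t_3+s+q\leq-6$.
\end{proof}

A \emph{region} is a component of the subgraph of $G^*$ induced by the small faces and the triangles of type 3. A \emph{leg} of a region is an edge of $G^*$ leaving it. A leg starts at a small face. It is a \emph{free leg}, an \emph{ear leg} or a \emph{wedge leg} according as it ends at a big face, an ear or a wedge. By Lemma \ref{count}, $t_0+t_1>0$. So big faces exist, and every region has legs.

Form a plane multigraph $M$ from $G^*$ as follows. Delete the edges between big faces, contract each region together with its ears to one vertex, contract each wedge into its big face, and delete loops. Then $M$ is bipartite, with the big faces on one side and the regions and triangles of type 0 on the other.

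An \emph{angle} is a pair of consecutive edges at a vertex of the second side. It is \emph{wide} if the face of $M$ containing it has length at least 4. In particular, an angle is wide if its edges lead to different big faces. So the three angles at a triangle of type 0 are wide, and so is the angle between the two edges that come from one ear. The other wide angles at a region are its \emph{breaks}.

For a region $R$, let $\sigma(R)$ be the total number of its breaks, double faces and triangles of type 3, plus the sum of the excesses of its small faces.

\begin{lemma}\label{exists}
Some region $R$ has $\sigma(R)\leq 1$.
\end{lemma}

\begin{proof}
There are $|E(M)|$ angles; let $w$ of them be wide. A face of length 2 contains one angle, and any other face contains at least two. So $M$ has at most $|E(M)|-w/2$ faces, and Euler's formula gives $w\leq 2|V(M)|-4$. With $r$ regions and $b$ breaks in total, this reads $3t_0+t_1+b\leq 2(F+t_0+r)-4$. Adding the inequality of Lemma \ref{count} gives $b+t_3+s+q<2r$.
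\end{proof}

\subsection{Structural properties of the region $R$}
Fix a region $R$ with $\sigma(R)\leq 1$. Legs lying in different faces of the plane graph $R$ lead to different big faces in $M$, which would give two breaks. So all legs lie in one face of $R$, and we regard this as the outer face of $R$. Also, $R$ has at least two vertices. Indeed, a single small face would have at least three pairs of consecutive free legs, and these are breaks because $G^*$ is simple.

We say that two legs \emph{meet at} a vertex $z$ of $G$ in either of two situations: they are the two sides at $z$ of one small face; or two small faces share an edge at $z$, and the legs are their other sides at $z$. Such legs give an angle of $M$. If this angle is not a break, the following hold.
\begin{enumerate}[(A)]
\item If one of the legs goes to a wedge with tip $z$, then so does the other, and the wedge is the same. This is because both legs of that wedge bound the face of $M$ containing the angle. In particular, the two legs belong to different small faces, and $d(z)=3$.
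\item If the legs belong to one face and one of them is free, then the other is not free and $d(z)=3$. If they belong to different faces and both are free, then $d(z)=3$. In both cases, the two edges of the angle lead to the same big face, whose boundary passes through $z$ only once.
\end{enumerate}

An \emph{end face} is a small face of $R$ that is adjacent to at most two small faces and is not a cut vertex of $R$.

\begin{lemma}\label{end}
An end face is double, or two of its legs meet and form a break.
\end{lemma}

\begin{proof}
The legs of an end face are consecutive, and at least three of them are free. Suppose that they form no break. By (A) and (B), any two successive free legs are separated by an ear leg. So the face has two ears.
\end{proof}

We need a standard fact, which follows by considering an end block and using that a 2-connected outerplanar graph other than $K_3$ has two nonadjacent 2-vertices.
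\begin{enumerate}[(A)]\setcounter{enumi}{2}
\item If $ab$ is an edge of a connected outerplanar graph with at least three vertices, then some vertex other than $a,b$ has degree at most 2 and is not a cut vertex.
\end{enumerate}

Let $K$ be the set of vertices of $R$ without legs. If $K=\emptyset$, then $R$ is outerplanar and has two end faces by (C), so $\sigma(R)\geq 2$ by Lemma \ref{end}. Hence $K\neq\emptyset$. Every triangle adjacent to a small face of $K$ has type 3. Since $\sigma(R)\leq 1$, there are only two possibilities:
\begin{itemize}
\item $K$ is a single 6-face adjacent to no triangle;
\item $K$ consists of a triangle $T$ of type 3 and at most three 6-faces adjacent to $T$.
\end{itemize}
In both cases $K$ is connected and contributes 1 to $\sigma(R)$. So $R$ has no break, no double face and no end face, and each vertex of $R-K$ is a small face with exactly five free edges.

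The interior of a cycle of $R$ contains no leg, and hence no vertex of $G^*$ outside $K$. This has two consequences. First, if two 6-faces of $K$ are adjacent, then together with $T$ they bound a face of $G^*$; a third 6-face of $K$ cannot lie inside, as it has neighbors outside $K$. So their common edge is the free edge at a 3-vertex of $T$. Second, in the cyclic order of the edges leaving $K$, those going to the same face are consecutive. Let $g_1,\dots,g_m$ be the neighbors of $K$ in this order, with indices modulo $m$. Note that $m\geq 3$.

\begin{lemma}\label{wheel}
The vertices of $R-K$ are $g_1,\dots,g_m$, and each edge of $R-K$ has the form $g_ig_{i+1}$. If $g_i$ and $g_{i+1}$ are adjacent, then a leg of $g_i$ meets a leg of $g_{i+1}$ at one end of their common edge.
\end{lemma}

\begin{proof}
Contract $K$ to a point. From this point draw $m$ internally disjoint curves to a point of the outer face, the $i$th one following an edge to $g_i$ and leaving $g_i$ along a leg. The curves cut the sphere into $m$ sectors. Suppose that the sector between $g_i$ and $g_{i+1}$ contains another vertex of $R$. The part of $R$ in this sector, without $K$ and with the edge $g_ig_{i+1}$ added if it is absent, is connected and outerplanar. Apply (C) to this edge. Since $g_i$ and $g_{i+1}$ are joined through $K$, the vertex obtained is not a cut vertex of $R$. So it is an end face, a contradiction. Thus the only edge of $R-K$ that the sector can contain is $g_ig_{i+1}$, and the lemma follows.
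\end{proof}

No $g_i$ is a cut vertex of $R$, so each $g_i$ is adjacent to at least three small faces. In particular, $K$ contains a 6-face. Call $g_i$ \emph{thin} if only one edge joins it to $K$. A thin face $g_i$ is adjacent to $g_{i-1}$, to $g_{i+1}$ and to a 6-face of $K$, and it has exactly two free legs.

If $K$ is a single 6-face, then all $g_i$ are thin. Hence all six vertices of this face have degree 3, contrary to Lemma \ref{basic}(2). Therefore $K$ contains $T$.

The legs of each $g_i$ are consecutive. Call an end of their sequence \emph{clean} if the sequence starts there with a free leg, or with a wedge leg followed by a free leg. In the second case, (A) shows that the tip of the wedge is at that end. By (A), (B) and the absence of double faces, the sequence of a thin face is ``free, ear, free'', possibly with one wedge leg added at one end. So both of its ends are clean.

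\begin{lemma}\label{clean}
There is a thin face $g_i$ such that the ends of its edge on $K$ are 3-vertices, and both $g_{i-1}$ and $g_{i+1}$ have a clean end next to $g_i$.
\end{lemma}

\begin{proof}
Let $f=[uvwxyz]$ be a 6-face of $K$, with $uv$ on $T$. The edges $wx,xy,yz$ leave $K$ consecutively and lead to three different faces. So the face $g$ across $xy$ is thin, and $d(x)=d(y)=3$. If the faces across $wx$ and $yz$ are thin, then $g$ is as required.

Suppose that the face $h$ across $yz$ is not thin. Then the next edge leaving $K$ also leads to $h$, so it is not $zu$. Hence $zu$ lies on another 6-face $f'$ of $K$, and $h$ contains the other edge of $f'$ at $z$. It follows that $d(u)=d(z)=3$. The same cannot happen at $wx$, by Lemma \ref{basic}(2) applied to $f$. So the face across $wx$ is thin. The same reasoning applies to $f'$ and the thin face $g'$ across its edge opposite to $T$.

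The small faces adjacent to $h$ are exactly $f,f',g,g'$, so $h$ has exactly one free leg. It has at most two other legs, and they are not both ear legs. Hence $h$ has a clean end. Whichever of $g,g'$ is next to this end is as required.
\end{proof}

Take $g_i$ as in Lemma \ref{clean}. By (B), two legs of $g_i$ can meet only at a 3-vertex. Where a leg of $g_i$ meets a leg of $g_{i-1}$ or $g_{i+1}$, either both legs are free or, by (A), both go to the same wedge. In either case they meet at a 3-vertex. In the second case the other two vertices of the wedge are also 3-vertices, by (B).

So $g_i$ and its wedge, if it has one, contain only 3-vertices. Without a wedge, $g_i$ is a 6-face. With a wedge, it is a 7-face, and the two together contain an 8-cycle. Both cases contradict Lemma \ref{basic}(2), and Theorem \ref{main} is proved. \qed

\section{The proof of Theorem \ref{pairs}}
Let $G$ be a 4-critical plane graph in one of the two classes. Give each vertex the charge $-24$ and each face $f$ the charge $18(d(f)-3)$. By Euler's formula the total is $6\rho(G)-108$, which is negative by \cite{KY}. In each case we redistribute the charge so that no vertex or face is negative. Triangles take no part in this.

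\subsection{Discharging without 4-, 7- and 8-cycles}
By Lemma \ref{basic}(3), a 5-face is adjacent to at most one triangle and a 6-face to none. No two 5-faces are adjacent: since faces are induced, they would give an 8-cycle or, if they have a third common vertex, a 4-cycle.
\begin{enumerate}[$R1.$]
\item A $9^+$-face sends 12 to each incident vertex, and a 6-face sends 9. A 5-face adjacent to no triangle sends 6.
\item Let $[v_1\ldots v_5]$ be a 5-face with $v_1v_2$ triangular. It sends 6 to $v_4$. It sends 12 to $v_2$ and 3 to $v_3$ if the face across $v_2v_3$ is a $9^+$-face, and 9 to $v_2$ and 6 to $v_3$ if it is a 6-face. The pair $v_1,v_5$ is treated symmetrically.
\end{enumerate}
No face sends more than it has. Let $v$ be a vertex on a triangle, and consider the two faces at $v$ adjacent to this triangle. Either both send 12 to $v$, or both send at least 9 and a 6-face sends another 9. Now let $v$ be on no triangle. If $v$ is on no 5-face, it receives at least 27. Otherwise, a 5-face and its two neighbors at $v$ send at least $6+9+9$ or $3+12+9$. So every vertex receives at least 24, a contradiction.

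\subsection{Structural properties without 4-, 5- and 9-cycles}
By Lemma \ref{basic}(3), faces of size 6, 7 and 8 are adjacent to at most two, one and no triangles, respectively. As in \cite{JKSW}, a 3-vertex on a triangle is \emph{bad}. A vertex is \emph{poor} if it lies on only two non-triangular faces, that is, if it is bad or is a 4-vertex on two triangles. It is \emph{rich} if it lies on at least four non-triangular faces.

\begin{lemma}\label{claw}
No bad vertex lies on two 6-faces.
\end{lemma}

\begin{proof}
Let the faces be $[vab]$, $[vapqrc]$ and $[vbp'q'r'c]$. Since faces are induced and $G^*$ is simple, a common vertex of the 6-faces other than $v,c$ lies in $\{p,q\}\cap\{p',q'\}$, and it gives a 4-cycle. So $[apqrcr'q'p'b]$ is a 9-cycle.
\end{proof}

A 6-face is \emph{tight} if it has a free edge with two bad ends, and this edge is also called tight. We write a tight face as $[v_1\ldots v_6]$, with tight edge $v_2v_3$ and triangles $[v_1v_2x]$ and $[v_3v_4y]$. The edges $v_4v_5,v_5v_6,v_6v_1$ are free. Hence $v_5,v_6$ are not poor, and $v_1,v_4$ are poor only if they are bad. By Lemma \ref{claw}, the face across $v_2v_3$ is a $10^+$-face.

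\begin{lemma}\label{tight}
If $v_1$ is bad, then $d(v_4)\geq 4$. If both $v_1$ and $y$ are bad, then $d(v_4)\geq 5$.
\end{lemma}

\begin{proof}
By $(*)$, no coloring of $G-\{v_1,v_2\}$ gives different colors to $v_3$ and $v_6$.

Suppose that $d(v_4)=3$, and let $\phi$ be a coloring of $G-\{v_1,\dots,v_4\}$. If $\phi(v_5)\neq\phi(y)$, give $v_3$ the color $\phi(v_5)$. Otherwise give $v_3$ a color other than $\phi(y)$ and $\phi(v_6)$. In both cases $v_4$ can be colored and $v_3$ differs from $v_6$, a contradiction.

Suppose that $y$ is bad and $d(v_4)=4$. Let $p$ and $q$ be the remaining neighbors of $y$ and $v_4$, respectively. Neither of them is $v_1$ or $v_2$. Take a coloring $\phi$ of $G-v_4v_5$; then $\phi(v_4)=\phi(v_5)$. If $\phi(p)=\phi(q)$, exchanging the colors of $y$ and $v_4$ gives a coloring of $G$. So $\phi(p)\neq\phi(q)$. Uncolor $v_1,\dots,v_4$ and $y$. If $\phi(v_5)\neq\phi(p)$, give $v_4$ the color $\phi(p)$, give $v_3$ a color other than $\phi(p)$ and $\phi(v_6)$, and then color $y$. If $\phi(v_5)=\phi(p)$, give $v_3$ the color $\phi(p)$, give $y$ the color $\phi(q)$, and then color $v_4$. Again $v_3$ differs from $v_6$, a contradiction.
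\end{proof}

\subsection{Discharging without 4-, 5- and 9-cycles}
\begin{enumerate}[$R1.$]
\item A non-triangular face sends 12 to each incident poor vertex, 6 to each incident rich vertex, and 8 to each other incident vertex.
\end{enumerate}
The other rules are applied to every bad vertex $u$ on a 6-face $f$. Let $[uwx]$ be the triangle at $u$, with $uw$ on $f$, and let $u'$ be the third neighbor of $u$. Let $g$ and $h$ be the faces across $ux$ and $wx$, respectively. By Lemma \ref{claw}, $g$ is a $7^+$-face.
\begin{enumerate}[$R1.$]\setcounter{enumi}{1}
\item If $u'$ is not poor, then $g$ sends 2 to $f$, and one extra unit if $w$ is poor.
\item If $u'$ is poor (so that $f$ is tight) and $w$ is bad, then $g$ sends 2 to $f$, unless $f$ has a rich vertex.
\item If $u'$ is poor and $w$ is not bad, then $f$ receives 1. It comes from $g$ if $h$ is tight, and from $h$ otherwise.
\end{enumerate}
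Every vertex receives at least 24. After $R1$, a face of size $\ell\geq 6$ with $p$ poor vertices has charge at least $10\ell-54-4p$.

\begin{lemma}
Faces of size 6, 7 and 8 end with nonnegative charge.
\end{lemma}

\begin{proof}
An 8-face has no poor vertex and is involved only in $R1$. For a 7-face, $10\ell-54=16$, and each end of its triangular edge costs at most $4+3$.

For a 6-face $f$, $10\ell-54=6$. Let $f$ be tight. The ends of the tight edge cost 8. Each of $v_1,v_4$ that is not bad brings 1 by $R4$. By Lemma \ref{tight} at most one of them is bad. It costs 4 and brings 3 by $R2$, and another 2 come from $R3$ or are saved at a rich vertex. So $f$ ends with at least $6-8+1+1=0$.

Let $f$ not be tight, and consider an end of a triangular edge of $f$. If it is not poor, it costs at most 1 for this edge, by $R4$. If it is bad, its net cost is $4-2=2$, or 1 when the other end is poor. So if $f$ has no poor 4-vertex, each of its at most two triangular edges costs at most 3. Otherwise the two triangular edges meet at this vertex, and the total cost is at most $4+1+1$.
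\end{proof}

\begin{lemma}
Every face $B$ of size $\ell\geq 10$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
After $R1$, the face $B$ has $6(\ell-9)$, plus at least 4 for each vertex that is not poor. Assign 2 of these 4 to each of the two edges of $B$ at the vertex. This covers the 2 in $R2$ (at the end $u'$ of $uu'$) and the payment of $B$ as $h$ in $R4$ (at the end $w$ of $wx$). We assign the remaining payments to edge-disjoint segments of the boundary of $B$.

A \emph{chain} is a maximal segment in which triangular and tight edges alternate and which contains a tight edge. By Lemma \ref{basic}(2) the alternation does not go all the way around $B$. So a chain with $k$ tight edges has length $2k+1$. Each of its $k-1$ inner triangular edges costs 2 by $R4$. At its first or last edge $ux$, the face $B$ pays nothing as $g$ in $R4$: if $w$ is not bad and $h$ is tight, then the chain continues beyond $x$. It may pay 2 there by $R3$. For $k=1$ this happens at most once, by Lemma \ref{tight}. For $k\geq 2$ it does not happen. Indeed, with $w=v_1$ bad, the vertex $y$ is bad too, so $d(v_4)\geq 5$. Both faces adjacent to $[v_3v_4y]$ at $v_4$ are tight and have a free edge at $v_4$, and therefore $v_4$ is rich. Thus a chain costs at most 2 if $k=1$, and $2k-2$ if $k\geq 2$.

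The extra unit in $R2$ is assigned to the segment $u'ux$. If extra units are paid at both ends of $ux$, we merge the two segments into one of length 3 and cost 2. The edge $ux$ is in no chain, since otherwise $h$ is tight and the poor vertex $w$ is a bad vertex on two 6-faces. So all segments are edge-disjoint.

Every segment costs less than its length, and $\ell\leq 6(\ell-9)$ for $\ell\geq 11$. If $\ell=10$, then $k\leq 4$ for every chain, and every segment costs at most $\frac23$ of its length. The total is then at most $\lfloor 20/3\rfloor=6$, as required.
\end{proof}

This contradicts the negative total and proves Theorem \ref{pairs}. \qed

\section{The proof of Theorem \ref{examples}}
A \emph{gadget} is a plane graph with three \emph{terminals} on its outer face such that no coloring gives all terminals the same color. We construct gadgets without 4- and $i$-cycles whose terminals are pairwise at distance at least 7. The two ways of joining gadgets around a triangle used below are those of \cite{CHKLS}. The new ingredient is the strip in Lemma \ref{strip}.

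Let $L$ be the 11-cycle $[p\,a\,b\,q\,c\,s'\,d\,y\,e\,s\,f]$ with the chords $ay,by,cd,ef$ drawn inside. Its bounded faces are three triangles and two 5-faces, and its cycle lengths are $3,5,6,7,9,10,11$. Each 6-cycle has one exterior triangle, and no 7-cycle has any. If $p$ and $q$ have the same color, then $y$ has this color, and hence so do $s$ and $s'$. The distances in $L$ are
\[ d(p,s)=d(q,s')=2,\qquad d(p,q)=3,\qquad d(s,s')=d(p,s')=d(q,s)=4 . \]
Call a graph built from copies of $L$ \emph{sparse} if each of its cycles of length at most 8 is a triangle or lies in one copy.

\begin{lemma}\label{strip}
There is a sparse gadget whose terminals have distances at least 3, 5 and 7.
\end{lemma}

\begin{proof}
For $1\leq j\leq 10$, let $L_j$ be a copy of $L$ with $(p,q,s,s')=(x_{j-1},z_{j-2},x_j,z_j)$. Place $x_j$ at $(j,0)$ and $z_j$ at $(j+\frac12,(-1)^{j+1})$, and draw $L_j$ in the quadrilateral $x_{j-1}x_jz_jz_{j-2}$. Add the edge $z_2z_{10}$ below this strip. The terminals are $x_0,z_{-1},z_0$. If they had the same color, then all $x_j$ and $z_j$ would have it, which the added edge forbids.

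Two vertices among the $x_j,z_j$ in a common copy are at distance at least 2 in it, and their first coordinates differ by at most 2. So a cycle through $z_2z_{10}$ has length at least 9. Now take a cycle that avoids this edge and uses edges of several copies. In the copy of least index it joins $s$ to $s'$, and in the copy of greatest index it joins $p$ to $q$. Two copies share at most one vertex, so it also passes through a third copy. Its length is at least $4+3+2=9$.

A path from $x_0$ or $z_{-1}$ can leave $L_1$ only at $x_1$ or $z_1$, and a path to $z_0$ can enter $L_2$ only at $x_1$, $x_2$ or $z_2$. Moreover, $d(z_1,x_2)\geq 2$ and $d(z_1,z_2)\geq 3$. Together with the distances in $L$, this gives $d(x_0,z_{-1})\geq 3$, $d(x_0,z_0)\geq 5$ and $d(z_{-1},z_0)\geq 7$.
\end{proof}

\begin{lemma}\label{seven}
For $i\in\{8,9\}$ there is a gadget $N_i$ without 4- and $i$-cycles whose terminals are pairwise at distance at least 7. The gadget $N_8$ is sparse.
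\end{lemma}

\begin{proof}
Take a triangle $[w_1w_2w_3]$ and terminals $u_1,u_2,u_3$, with indices modulo 3.

For $i=8$, attach for each $j$ the gadget of Lemma \ref{strip} with $(x_0,z_{-1},z_0)=(w_j,u_j,u_{j+1})$. If the $u_j$ had a common color, then no $w_j$ could have it, which is impossible. A new cycle other than the triangle passes from one gadget to another at some $u_j$, so its length is at least $3+5+1$. A path between two terminals has length at least 7 if it stays in one gadget, and at least $3+1+3$ otherwise.

For $i=9$ we use Havel's quasi-edge $Q$ \cite{Havel}. It consists of two triangles $[a_1a_2a_3]$ and $[b_1b_2b_3]$, the edge $a_3b_3$, and the paths $a_1ub_1$ and $a_2vb_2$. It has eight vertices and no 4-cycle. Its ends $u,v$ lie on the outer face, are at distance 3, and differ in every coloring. Join each $u_j$ to $w_j$ by a copy of $Q$.
\end{proof}

Take two vertices $u,v$ and a triangle $[w_1w_2w_3]$. Attach copies of $N_i$ at $\{u,v,w_1\}$ and at $\{u,v,w_2\}$. Join $u$ to $w_3$ by an edge if $i=8$, and by a copy of $Q$ if $i=9$. The resulting graph $P$ is plane with $u,v$ on its outer face, and $d(u,v)\geq 7$. The vertices $u$ and $v$ differ in every coloring, since a common color would be missing from the triangle.

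A new cycle of $P$ other than the triangle has at least 7 edges in a copy of $N_i$. It has at least 2 further edges if $i=8$, and at least 4 if $i=9$. So $P$ has no 4- or $i$-cycle, and it is sparse if $i=8$.

Finally, replace each edge of a plane $K_4$ by a copy of $P$. All new cycles have length at least 21, and the graph is not 3-colorable. For $i=8$ it is sparse, so its 6- and 7-cycles and their exterior triangles are those of the copies of $L$. This proves Theorem \ref{examples}. \qed

\end{document}
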